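\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\Lw}{\mathcal{L}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\medskip\noindent{\sc Proof.}\ }

\begin{document}

\title[Large attractors at small Rossby number]
{Large attractors at small Rossby number on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes equations on the periodic $\beta$-plane with a steady force of Grashof number $G$.
The Rayleigh--Kuo criterion suggests that the global attractor is a point once the Rossby number $G/\beta$ is small.
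We show that this is false: for a fixed smooth force, the dimension of the attractor can tend to infinity while $G/\beta\to0$.
The cause is a resonance between stationary Rossby waves trapped by the zonal flow.
We also find how large $\beta$ must be.
The threshold for a one-point attractor is of exact order $G(\log G)^{2/\rho}$ in the Gevrey class of index $1/\rho$, and it is $G^{1+2/s+O(s^{-2})}$ in $H^s$.
\end{abstract}

\maketitle


\section{Introduction}

A Coriolis parameter that varies with latitude makes two-dimensional flows more zonal and, one expects, simpler \cite{rhines}.
Al-Jaboori and Wirosoetisno \cite{aw} proved a strong form of this on the periodic $\beta$-plane: if the force is steady and $\beta$ is large enough, the global attractor $\Attr$ is a single point.
How large $\beta$ has to be, and how the dimension of $\Attr$ depends on $\beta$ before then, has remained open; see also \cite{mw}.
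The best estimates are those of Farhat, Kumar and Martinez \cite{fkm}.
For a smooth force of Grashof number $G$, they show that $\Attr$ is a point when $\beta\gtrsim G^{9/2}(\log G)^{1/2}$, and they improve on the non-rotating bound of \cite{cft} when $\beta\gtrsim G^{31/12}(\log G)^{5/12}$.
They leave the question of sharpness open.

There is a natural guess.
In viscous units the force drives a zonal flow $U(y)$ of size $G$, so the Rossby number of the flow is $G/\beta$.
When this is small, $\beta-U''$ has one sign and $U$ is stable by the Rayleigh--Kuo criterion \cite{kuo}.
One would then expect $\Attr$ to be a point for $\beta\ge CG$.
In this article we disprove the guess and find what replaces it.
Write $\kappa=(\beta/G)^{1/2}$ for the Rhines wavenumber.
\begin{itemize}
\item There is a fixed smooth force whose multiples have $\dim\Attr\to\infty$ along a sequence on which $G/\beta\to0$ (Theorem~\ref{t:fixed}).
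\item For forces bounded by $G$ in a Gevrey norm with Fourier weight $\exp(a|n|^\rho)$, the threshold in $\beta$ for a one-point attractor is of exact order $G(\log G)^{2/\rho}$.
This includes the analytic case $\rho=1$ if $a$ is small.
In $H^s$ the threshold is $G^{1+2/s+O(s^{-2})}$ (Theorem~\ref{t:main}).
Under the hypothesis $f\in H^2$ of \cite{aw}, $\beta\ge CG^{5/3}$ suffices.
\item In $H^s$, for all $\beta\ge G$, one has $\dim\Attr\le CG\kappa^{-s-1}$.
For some forces $\dim\Attr$ is at least a power of $G\kappa^{-s-m}$, with $m$ an absolute constant (Theorem~\ref{t:main}).
Thus at any fixed Rossby number the dimension can grow like a power of $G$.
\end{itemize}
The two bounds on the dimension have different powers, and we do not know the true one.
Nor do we find the exact threshold exponent for a given finite $s$.

The mechanism is as follows.
An eastward flow $U$ holds a Rossby wave of wavenumber $(\beta/U)^{1/2}\sim\kappa$ at rest, and a positive local minimum of $U$ traps such waves.
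A steady force then excites them with no hindrance from the rotation.
We tune $U$ so that it traps stationary waves of zonal wavenumbers $k$ and $2k$, and show that a weakly forced wave of wavenumber $2k$ destabilises its subharmonic.
Conversely, rotation neutralises the force at wavenumbers below $\kappa$.
Up to powers of $\kappa$, what matters is therefore the Grashof number of the part of the force beyond the Rhines wavenumber.

Several of the ideas have a long history.
Charney and DeVore \cite{cdv} obtained multiple equilibria from a resonant stationary wave in a three-mode model with topography; Chen \cite{chen} proved a bifurcation theorem for a version without the Coriolis force.
Trapping by zonal flows is studied in \cite{ha,wh}, and the decay of a Rossby wave through resonant triads in \cite{gill}.
Stability results for forced zonal flows on the $\beta$-plane include \cite{ty,cdww}.
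We know of no earlier proof of instability or non-uniqueness for the steadily forced equations when $\beta\gg G$.
Our upper bound uses the pseudomomentum functional of Arnold's method, as in \cite{shepherd}, and a rotation-dependent Fourier truncation, as in \cite{tw}.
Lower bounds on the dimension through unstable manifolds go back to \cite{bv}.

Section~\ref{s:pre} collects standard facts and an estimate for zonal flows.
The upper bound is proved in Section~\ref{s:upper}.
Section~\ref{s:wave} contains the main construction, and Section~\ref{s:attr} draws the consequences for the attractor.
The two trapped waves are built in the Appendix.

\medskip
We work on $\Tor^2$, with $\Tor=\mathbb R/2\pi\mathbb Z$, and consider
\begin{equation}\label{q:ns}
   \dy_t\omega+J(\psi,\omega)+\beta\psi_x=\Delta\omega+f,\qquad \Delta\psi=\omega,
\end{equation}
where $J(g,h)=g_xh_y-g_yh_x$ and $f$ does not depend on time.
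The viscosity is $1$; for viscosity $\nu$, replace $\beta$ by $\beta/\nu$ and $f$ by $f/\nu^2$.
As in \cite{aw}, the functions $\psi$, $\omega$ and $f$ are real and odd in $y$, and $\omega\in L^2$.
We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\dim$ for Hausdorff dimension.

Forces are measured by
\begin{equation}
   |f|_w^2=\sum_{n\in\mathbb Z^2}w(\max\{1,|n|\})^2|f_n|^2,\qquad w(r)=r^s\exp(ar^\rho),
\end{equation}
where $s\ge2$, $a\ge0$ and $0<\rho\le1$.
The case $a=0$ is $H^s$.
Since $s>1$ and $r^\rho$ is subadditive, $|gh|_w\le C|g|_w|h|_w$.
Let $D(G,\beta)$ be the supremum of $\dim\Attr$ over $|f|_w\le G$.
Let $\beta_*(G)$ be the infimum of those $B$ such that $\Attr$ is a point whenever $\beta\ge B$ and $|f|_w\le G$.
The constants $c$ and $C$ may change from line to line.
They may depend on $w$, except in Section~\ref{s:wave} and the Appendix, where they are absolute.


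\section{Preliminary Estimates}\label{s:pre}

For a perturbation $\phi$ of the vorticity we always write $\theta=\Delta^{-1}\phi$.
The linearisation of \eqref{q:ns} about $\psi$ is
\begin{equation}
   \Lw_\psi\phi=\Delta\phi-\beta\theta_x+\Pw_\psi\phi,\qquad
   \Pw_\psi\phi=-J(\psi,\phi)-J(\theta,\Delta\psi).
\end{equation}
It has compact resolvent, and $\Lw_{\Psi+\psi}=\Lw_\Psi+\Pw_\psi$.
Writing $J(\psi,\phi)$ as a divergence gives
\begin{equation}\label{q:P}
   |\Pw_\psi\phi|_{H^{-1}}\le C|\psi|_{C^3}|\theta|_{H^2},
\end{equation}
where the last norm may be taken over any strip containing the support of $\psi$.

We use three standard facts, whose proofs are not affected by the skew-adjoint $\beta$ term \cite{aw,bv,cft,temam}.
\begin{itemize}
\item[(A)] The attractor $\Attr$ is compact and invariant, and $\dim\Attr\le CG$ if $|f|\le G$ and $G\ge1$.
\item[(B)] Fix an inner product $\langle\cdot,\cdot\rangle$ equivalent to that of $L^2$.
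Suppose that the long-time average of $\sum_{i=1}^N\langle\Lw_{\psi(t)}\zeta_i,\zeta_i\rangle$ is negative, uniformly over trajectories in $\Attr$ and orthonormal families $\zeta_i(t)$.
Then $\dim\Attr\le N$.
\item[(C)] If $\psi$ is steady and $\Lw_\psi$ has $N$ eigenvalues with positive real part, counted with multiplicity, then $\dim\Attr\ge N$.
\end{itemize}

For a zonal stream function $\Psi(y)$, put $U=-\Psi'$ and $\sigma=\beta/(\beta-U'')$.
Then
\begin{equation}
   \Lw_\Psi\phi=\Delta\phi-U\phi_x-(\beta-U'')\theta_x.
\end{equation}

\begin{lemma}\label{l:rk}
If $(|U''|_{L^\infty}+|U'''|_{L^\infty})/\beta$ is smaller than an absolute constant, then
\begin{equation}\label{q:rk}
   \re\,(\Lw_\Psi\phi,\sigma\phi)\le-\tfrac34|\nabla\phi|^2.
\end{equation}
For $\re\lambda\ge0$, the operator $\lambda-\Lw_\Psi$ is invertible and
\begin{equation}\label{q:res}
   |\phi|_{H^1}+(\re\lambda)^{1/2}|\phi|\le C\,|(\lambda-\Lw_\Psi)\phi|_{H^{-1}}.
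\end{equation}
\end{lemma}

\pf
We have $\re\,(U\phi_x,\sigma\phi)=0$ and $\re\,((\beta-U'')\theta_x,\sigma\phi)=\beta\re\,(\theta_x,\Delta\theta)=0$.
Since $\sigma-1$ and $\sigma'$ are small, the viscous term and the Poincar\'e inequality give \eqref{q:rk}.
This implies \eqref{q:res}, and invertibility follows from the Fredholm alternative.
\qed


\section{An Upper Bound on the Dimension}\label{s:upper}

The number $G_*$ below bounds the $H^{-1}$ norm of the part of $f$ beyond a fixed fraction of the Rhines wavenumber.

\begin{theorem}\label{t:upper}
There are $\delta>0$ and $C$ with the following property.
Let $G\ge1$, $|f|_w\le G$ and $K:=\delta(\beta/G)^{1/2}\ge1$.
Then
\begin{equation}
   \dim\Attr\le CG_*,\qquad\text{where}\quad G_*:=\frac{G}{K\,w(K)},
\end{equation}
and $\Attr$ is a single point if $G_*\le1/C$.
\end{theorem}

\pf
The constants below do not depend on $\delta$, which is chosen small.
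Note that $G/\beta=\delta^2K^{-2}\le\delta^2$.

\emph{An approximate steady state.}
Let $\Pi$ be the projection on wavenumbers $0<|n|\le K$.
Let $\mathcal B$ be the set of odd $\psi_0=\Psi(y)+\tilde\psi$ in the range of $\Pi$ such that $\tilde\psi$ has zero mean in $x$ and
\[
   |\Psi''''|_w\le2G,\qquad |\tilde\psi_x|_w\le2G/\beta.
\]
For $\psi_0\in\mathcal B$ we have $J(\psi_0,\Delta\psi_0)=U\Delta\tilde\psi_x-U''\tilde\psi_x+J(\tilde\psi,\Delta\tilde\psi)$, so
\[
   |J(\psi_0,\Delta\psi_0)|_w\le C\bigl(K^2G^2/\beta+K^4G^2/\beta^2\bigr)=C(\delta^2G+\delta^4)\le G.
\]
The symbol of $\beta\dy_x-\Delta^2$ has modulus at least $\beta|n_1|$, and equals $-n_2^4$ when $n_1=0$.
Hence $\psi_0\mapsto(\beta\dy_x-\Delta^2)^{-1}\Pi\,(f-J(\psi_0,\Delta\psi_0))$ maps $\mathcal B$ into itself.
By Brouwer's theorem it has a fixed point $\psi_0$.
This is a steady solution for the force $f-r$, where $r=(1-\Pi)(f-J(\psi_0,\Delta\psi_0))$, and
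\begin{equation}\label{q:app}
   |r|_{H^{-1}}\le CG_*,\qquad |\Delta\tilde\psi|_{H^2}\le C\delta^2,\qquad
   |U''|_{L^\infty}+|U'''|_{L^\infty}\le C\delta^2\beta.
\end{equation}

\emph{Distance from the attractor.}
Let $Q(y)=\beta y-U'(y)$.
The difference $\phi=\omega-\Delta\psi_0$ satisfies
\begin{equation}\label{q:phi}
   \dy_t\phi+J(\Psi+\theta,\phi)+Q'\theta_x=\Delta\phi+\Pw_{\tilde\psi}\phi+r.
\end{equation}
Let $Y$ be the inverse of the increasing function $Q:\mathbb R\to\mathbb R$, and put
\[
   Z(y,z)=\beta\,\bigl(Y(Q(y)+z)-y\bigr),\qquad E(y,z)=\int_0^zZ(y,z')\dd z'.
\]
Both are periodic in $y$, and $\dy_yE=Q'Z-\beta z$.
By \eqref{q:app}, $|\beta Y'-1|\le C\delta^2$ and $|Y''|\le C\delta^2\beta^{-2}$.
Since $\dy_yZ=\beta Q'\,[Y'(Q+z)-Y'(Q)]$, it follows that
\[
   |\dy_zZ-1|\le C\delta^2,\qquad |\dy_yZ|\le C\delta^2|z|.
\]
Thus $E$ is comparable to $z^2$, and $\phi^\sharp=Z(y,\phi)$ satisfies $|\phi^\sharp-\phi|_{H^1}\le C\delta^2|\nabla\phi|$.

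We multiply \eqref{q:phi} by $\phi^\sharp$.
The large terms disappear on integration, because
\[
   \phi^\sharp\bigl[J(\Psi+\theta,\phi)+Q'\theta_x\bigr]=J\bigl(\Psi+\theta,E(y,\phi)\bigr)+\beta\theta_x\phi.
\]
By \eqref{q:app} we also have $|\Pw_{\tilde\psi}\phi|\le C\delta^2|\nabla\phi|$.
Therefore
\[
   \frac{\mathrm d}{\mathrm dt}\int E(y,\phi)+\tfrac12|\nabla\phi|^2\le CG_*^2.
\]
On $\Attr$, Gronwall's inequality gives $|\phi|\le CG_*$.
Integrating in time, we find for $\varpi=\omega-\Psi''=\Delta\tilde\psi+\phi$ that
\begin{equation}\label{q:avg}
   \int_t^{t+t'}|\nabla\varpi|^2\le C(1+t')(\delta^4+G_*^2).
\end{equation}

\emph{Contraction of lengths and volumes.}
The difference $\zeta=\Delta\xi$ of two solutions satisfies
\[
   \dy_t\zeta=\Lw_\Psi\zeta-J(\Delta^{-1}\varpi_1,\zeta)-J(\xi,\varpi_2).
\]
The linearised equation has the same form with $\varpi_1=\varpi_2$.
We use \eqref{q:rk}, and integrate by parts in the second term, to get
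\begin{equation}\label{q:diff}
   (\dy_t\zeta,\sigma\zeta)\le-\tfrac34|\nabla\zeta|^2+C|\nabla\varpi_1|\,|\zeta|^2+C\int|\nabla\varpi_2|\,|\nabla\xi|\,|\zeta|.
\end{equation}
As $|\nabla\xi|_{L^\infty}\le C|\nabla\zeta|$, this is at most $(-\frac12+C|\nabla\varpi_1|^2+C|\nabla\varpi_2|^2)|\zeta|^2$.
If $G_*$ is small, \eqref{q:avg} shows that any two trajectories in $\Attr$ converge at a uniform exponential rate.
Since $\Attr$ is bounded and invariant, it is then a point.

Finally, let $\zeta_1,\dots,\zeta_N$ be orthonormal for $(\cdot,\sigma\,\cdot)$, and put $\xi_i=\Delta^{-1}\zeta_i$ and $T=\sum|\nabla\zeta_i|^2\ge cN^2$.
We have Constantin's inequality \cite{constantin},
\[
   \sup_{x,y}\sum_i|\nabla\xi_i(x,y)|^2\le C\log(2+T);
\]
it follows from Bessel's inequality on wavenumbers $|n|^2\le T$ and Cauchy--Schwarz on the rest.
Summing \eqref{q:diff} over $i$, we bound the trace in (B) by
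\[
   -\tfrac34T+C|\nabla\varpi|\bigl(N+(N\log(2+T))^{1/2}\bigr)\le-cN^2+C|\nabla\varpi|^2.
\]
By \eqref{q:avg}, $\dim\Attr\le C(1+G_*)$.
Together with the case of small $G_*$, this proves the theorem.
\qed


\section{Instability of a Trapped Wave}\label{s:wave}

\subsection{The steady flow}

Let $I=[-1,1]$ and, for $20\le\tau\le21$, let
\begin{equation}
   u_\tau(y)=\tau\cos y-(\tau-1)\cos2y,\qquad V=\frac{b-u_\tau''}{u_\tau}\quad\text{on } I.
\end{equation}
This profile has a local minimum $u_\tau(0)=1$.
If $U=Ru_\tau$ and $\beta=Rb$, the inviscid part of $\Lw_\Psi$ annihilates $\Delta\theta$ on $\Tor\times I$ when $\Delta\theta=-V\theta$.
We need two such waves.
Fix an even smooth cut-off $0\le\chi\le1$, equal to $1$ for $|y|\le\frac58$ and supported in $|y|<\frac34$.

\begin{lemma}\label{l:ode}
For every large integer $k$ there are $\tau\in[20,21]$, $b=4k^2+O(k)$, and real odd functions $p$ and $h$ of unit norm in $L^2(I)$, such that $p>0$ on $(0,1)$ and
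\begin{equation}\label{q:ph}
   p''=(4k^2-V)p,\qquad h''=(k^2-V)h,\qquad p(\pm1)=h(\pm1)=0.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $ck^2\le V\le5k^2$ and $|V'|+|V''|\le Ck^2$ on $I$; $V\le\frac34k^2$ for $|y|\ge\frac12$; and $V'\le-ck^2y$ for $y\ge0$.
\item[(b)] The $C^r$ norms of $p$ and $h$ are at most $C_rk^{r+1}$ on $I$, and at most $C_r\ex^{-ck}$ on $\frac58\le|y|\le1$.
\item[(c)] $p\ge cy$ and $|h|\ge cy$ for $0\le y\le c/k$.
\item[(d)] The non-zero Dirichlet eigenvalues of $-\dy_y^2+k^2-V$ on $I$ have modulus at least $c/k$.
\item[(e)] There is a real odd trigonometric polynomial $p_1$ of degree at most $Ck$ with $|p_1-\chi p|_{C^4(\Tor)}\le\ex^{-ck}$.
\end{itemize}
\end{lemma}

This is proved in the Appendix.
We extend the jet and the wave to $\Tor$ in one of two ways:
\begin{itemize}
\item[(T)] $u=u_\tau$ and $P=p_1$, both trigonometric polynomials;
\item[(S)] $P=\chi p$, and $u$ is a smooth even function of zero mean that equals $u_\tau$ on $I$, is supported in $|y|<2$, and depends affinely on $\tau$.
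\end{itemize}
With $\beta=Rb$, put
\begin{equation}
   \psi_A=\Psi+\psi_1,\qquad\Psi=-R\int_0^yu,\qquad\psi_1=AP(y)\sin2kx.
\end{equation}
This is a steady solution of \eqref{q:ns} for the force
\begin{equation}\label{q:force}
\begin{aligned}
   f_A&=Ru'''+g_A,\\
   g_A&=R\,\dy_x(u\Delta+b-u'')\psi_1+J(\psi_1,\Delta\psi_1)-\Delta^2\psi_1.
\end{aligned}
\end{equation}

For $0\le\vartheta<\pi$, let $X_\vartheta$ consist of the complex functions on $\mathbb R^2$ with
\[
   \phi(x+\pi/k,y)=-\phi(x,y),\qquad\phi(x,y+2\pi)=\ex^{\im\vartheta}\phi(x,y).
\]
For $\vartheta=0$ we also require $\phi$ to be odd in $y$.
Norms are taken over $[0,2\pi]\times[-\pi,\pi]$.
The operator $\Lw_{\psi_A}$ acts on $X_\vartheta$.
The zonal wavenumbers in this space are odd multiples of $k$, so the Poincar\'e inequality and Lemma~\ref{l:rk} hold there.

\begin{theorem}\label{t:wave}
There are absolute constants $m$, $M$ and $c_1>0$ such that, for every large $k$, there is an $A_*\in(0,Ck^6]$ with the following properties.
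Let $k^m\le R\le\ex^{c_1k}$, and consider either of the cases {\rm(T)} and {\rm(S)}.
\begin{itemize}
\item[(i)] For $A=A_*$ and every $\vartheta$, the operator $\Lw_{\psi_A}$ on $X_\vartheta$ has an eigenvalue with $|\lambda-2|\le1$.
\item[(ii)] For some $A\in[0,A_*]$, the operator $\Lw_{\psi_A}$ on $X_0$ has a non-trivial kernel.
\item[(iii)] Let $0\le A\le A_*$.
In case {\rm(T)}, $g_A$ contains only wavenumbers $|n|\le Mk$, and $|g_A|\le k^m$.
In case {\rm(S)}, $|g_A|_{C^r}\le C_rk^{m+r}$ for every $r$.
\end{itemize}
\end{theorem}

These flows satisfy $|\nabla\omega|_{L^\infty}\le C\beta/k^2$, so the Rayleigh--Kuo condition holds by an arbitrarily wide margin.
The non-zonal force is only polynomial in $k$, while $R$ and $\beta$ may be exponentially large.

\subsection{Reduction to two amplitudes}

\noindent{\sc Proof of Theorem~\ref{t:wave}.}
The exponents in the powers $k^C$ below do not depend on $m$, which is chosen last.
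We take $c_1$ so small that each of the finitely many factors $\ex^{-ck}$ that occur is at most $R^{-2}$.

\emph{Step 1: the coefficients.}
On $\Tor\times I$, put
\[
   \theta_+=h\cos kx,\qquad\theta_-=h\sin kx,\qquad z_\pm=\chi\theta_\pm/u.
\]
Then $\Delta\theta_\pm=-V\theta_\pm$.
By \eqref{q:ph}, $|h'|\le Ck$.
Using Lemma~\ref{l:ode}(a,b), we find
\[
\begin{aligned}
   \mu&:=-(\Delta\theta_\pm,z_\pm)=\pi\int\frac{\chi Vh^2}{u}\dd y\asymp k^2,\\
   d&:=(\Delta^2\theta_\pm,z_\pm)=\pi\int\frac{\chi V^2h^2}{u}\dd y+O(k^3)\asymp k^4.
\end{aligned}
\]
The corresponding pairings of $\theta_\pm$ with $z_\mp$ vanish.

Let $\Pw^0$ be the operator $\Pw_\psi$ for $\psi=A\chi p\sin2kx$.
Wherever $\Delta\psi=-V\psi$ and $\Delta\theta=-V\theta$, we have the identity
\[
   \Pw_\psi\Delta\theta=J(\psi,V\theta)+J(\theta,V\psi)=V'\,\dy_x(\psi\theta).
\]
This applies to $\Pw^0\Delta\theta_\pm$ for $|y|\le\frac58$; elsewhere that function is exponentially small.
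Hence
\begin{equation}\label{q:gamma}
\begin{aligned}
   &(\Pw^0\Delta\theta_\pm,z_\pm)=\mp A\Gamma+O(A\ex^{-ck}),\qquad
   (\Pw^0\Delta\theta_\pm,z_\mp)=O(A\ex^{-ck}),\\
   &\Gamma:=-\frac{\pi k}2\int\frac{\chi V'p\,h^2}{u}\dd y.
\end{aligned}
\end{equation}
Since $V'p\le0$ on $I$, Lemma~\ref{l:ode}(a,c) gives $\Gamma\ge ck^3\int_0^{c/k}y^4\dd y\ge ck^{-2}$.
We set
\[
   A_*=(d+2\mu)/\Gamma\le Ck^6,
\]
and assume from now on that $0\le A\le A_*$.

Part (iii) follows from \eqref{q:force} and Lemma~\ref{l:ode}(b,e).
Indeed, the factor $R$ multiplies an exponentially small function, because
\[
   (u\Delta+b-u'')(\chi p\sin2kx)=u\,(2\chi'p'+\chi''p)\sin2kx.
\]

\emph{Step 2: the response of the jet.}
Let $\re\lambda\ge0$ and $|\lambda|\le3$.
Suppose that $\phi\in X_\vartheta$ solves $(\lambda-\Lw_\Psi)\phi=F$, and write $\|F\|=|F|_{H^{-1}}$.
By Lemma~\ref{l:rk}, $|\theta|_{H^3}\le C\|F\|$.
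On $\Tor\times I$ the equation reads
\begin{equation}\label{q:loc}
   \lambda\Delta\theta-\Delta^2\theta+Ru\,\dy_x(\Delta+V)\theta=F.
\end{equation}
Since $u\ge1$ there and $\dy_x^{-1}$ is bounded on $X_\vartheta$,
\begin{equation}\label{q:small}
   |(\Delta+V)\theta|_{H^{-1}(\Tor\times I)}\le CR^{-1}\|F\|.
\end{equation}

We next remove the boundary values at $y=\pm1$.
Write $\theta=\sum_j\theta_j(y)\ex^{\im jx}$, so that $|j|\ge k$.
Let $e_j$ solve $e_j''=(j^2-V)e_j$ on $[\frac34,1]$, with $e_j(\frac34)=0$ and $e_j(1)=1$, and put $e_j=0$ for $y<\frac34$.
As $j^2-V\ge j^2/4$ on that interval, the maximum principle gives
\[
   0\le e_j(y)\le\frac{\sinh(|j|(y-\frac34)/2)}{\sinh(|j|/8)}\qquad\text{for }\tfrac34\le y\le1.
\]
So the jump of $e_j'$ at $\frac34$ is at most $\ex^{-ck}$.
The function
\[
   \theta^\circ=\theta-\sum_j\bigl[\theta_j(1)e_j(y)+\theta_j(-1)e_j(-y)\bigr]\ex^{\im jx}
\]
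vanishes at $y=\pm1$ and equals $\theta$ on the strip $S=\{|y|<\frac34\}$.
It also satisfies \eqref{q:small}, since the jumps contribute at most $C\ex^{-ck}|\theta|_{H^1}$.

On wavenumbers $|j|\ge3k$, the Dirichlet operator $-\Delta-V$ is uniformly coercive in $H^1$, because $V\le5k^2$.
On wavenumbers $\pm k$ its kernel is spanned by $\theta_\pm$.
By Lemma~\ref{l:ode}(d), its inverse on the orthogonal complement has norm at most $k^C$ from $H^{-1}$ to $H^1$.
Put $\alpha_\pm=(\theta^\circ,\theta_\pm)/\pi$.
These are bounded linear functionals of $\theta$, and they are real when $\theta$ is real.
We obtain
\begin{equation}\label{q:split}
   \theta=\alpha_+\theta_++\alpha_-\theta_-+\theta_{\rm r}\ \text{ on }S,\qquad
   |\theta_{\rm r}|_{H^2(S)}\le k^CR^{-1/2}\|F\|.
\end{equation}
The last bound comes from interpolating between $|\theta_{\rm r}|_{H^1(S)}\le k^CR^{-1}\|F\|$ and $|\theta_{\rm r}|_{H^3(S)}\le k^C\|F\|$.

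\emph{Step 3: the reduced equation.}
Extend $z_+$ to an element $g$ of $X_\vartheta$.
Then $\|g\|\le C$, $(g,z_-)=0$ and $\ell:=(g,z_+)\asymp1$.
Suppose that
\begin{equation}\label{q:full}
   (\lambda-\Lw_{\psi_A})\phi=g.
\end{equation}
Step 2 applies with $F=g+\Pw_{\psi_1}\phi$.
By \eqref{q:P}, \eqref{q:split} and Lemma~\ref{l:ode}(e),
\begin{equation}\label{q:F}
   \bigl\|F-g-\alpha_+\Pw^0\Delta\theta_+-\alpha_-\Pw^0\Delta\theta_-\bigr\|\le k^CR^{-1/2}\|F\|.
\end{equation}
For $m$ large, this gives $\|F\|\le k^C(1+|\alpha_+|+|\alpha_-|)$.

Now pair \eqref{q:loc} with $z_\pm$.
The term containing $R$ becomes
\[
   -R\,\bigl(\theta,\dy_x(\Delta+V)(\chi\theta_\pm)\bigr)=O(R\,\ex^{-ck}\|F\|).
\]
In the other two terms on the left we insert \eqref{q:split}, and move the derivatives from $\theta_{\rm r}$ onto $z_\pm$.
On the right we use \eqref{q:F} and \eqref{q:gamma}.
The result is
\begin{equation}
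   \bigl|(\lambda\mu+d\mp A\Gamma)\,\alpha_\pm+(g,z_\pm)\bigr|\le\eta\,(1+|\alpha_+|+|\alpha_-|),
\end{equation}
with $\eta=k^CR^{-1/2}$.
We fix $m$ so that $\eta\le1/k$.
Since $|\lambda\mu+d+A\Gamma|\ge d\ge1$, the lower sign gives $|\alpha_-|\le1+|\alpha_+|$.
The upper sign then gives
\begin{equation}\label{q:red}
   \bigl|(\lambda\mu+d-A\Gamma)\,\alpha_++\ell\bigr|\le2\eta\,(1+|\alpha_+|).
\end{equation}

\emph{Step 4: conclusion.}
Let $A=A_*$, so that $\lambda\mu+d-A\Gamma=\mu(\lambda-2)$.
If there were no eigenvalue in the disc $|\lambda-2|\le1$, then \eqref{q:full} would define a holomorphic function $\alpha_+(\lambda)$ there.
On the boundary, \eqref{q:red} gives $|\alpha_+|\le C$.
By the maximum principle $|\alpha_+(2)|\le C$.
But then \eqref{q:red} at $\lambda=2$ gives $\ell\le C\eta$, which is false for large $k$.
This proves (i).

For (ii), take $\lambda=0$ and $\vartheta=0$.
If $\Lw_{\psi_A}$ were invertible for all $A\in[0,A_*]$, then $\alpha_+$ would be a real continuous function of $A$.
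By \eqref{q:red} it cannot vanish.
Yet \eqref{q:red} forces $\alpha_+<0$ at $A=0$, where its coefficient is $d$, and $\alpha_+>0$ at $A=A_*$, where its coefficient is $-2\mu$.
This is a contradiction.
\qed


\section{Thresholds and the Global Attractor}\label{s:attr}

\subsection{Sobolev and Gevrey forces}

Theorems \ref{t:upper} and~\ref{t:wave} both single out the Rhines wavenumber $\kappa=(\beta/G)^{1/2}$.
Together they locate the threshold.

\begin{theorem}\label{t:main}
There are absolute constants $m$ and $a_0>0$ for which the following hold.
\begin{itemize}
\item[(i)] Let $a=0$ and $\beta\ge G\ge1$.
Then $D(G,\beta)\le CG\kappa^{-s-1}$.
If $G\kappa^{-s-m}\ge C$, then
\begin{equation}\label{q:lower}
   D(G,\beta)\ge c\,\bigl(G\kappa^{-s-m}\bigr)^\gamma,\qquad\gamma=\frac2{(s+1)(s+m)+2s+8}.
\end{equation}
For large $G$,
\begin{equation}\label{q:sob}
   c\,G^{1+2/(s+m)}\le\beta_*(G)\le C\,G^{1+2/(s+1)}.
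\end{equation}
\item[(ii)] Let $a>0$ and $\rho<1$, or let $0<a\le a_0$ and $\rho=1$.
For large $G$,
\begin{equation}\label{q:gev}
   c\,G(\log G)^{2/\rho}\le\beta_*(G)\le C\,G(\log G)^{2/\rho}.
\end{equation}
More precisely, for each $\beta$ with $G\le\beta\le cG(\log G)^{2/\rho}$, some force with $|f|_w\le G$ has at least two steady states.
\end{itemize}
\end{theorem}

\pf
The upper bounds follow from Theorem~\ref{t:upper}, and from (A) when $\kappa<1/\delta$.
For the lower bounds we use case (T) of Theorem~\ref{t:wave}, with the same $m$.

(i) For an integer $N\ge1$, the flow $\psi_{A_*}(Nx,Ny)$ is steady for $\beta=N^3Rb$ and the force $f=N^4f_{A_*}(Nx,Ny)$.
By Theorem~\ref{t:wave}(iii), for some $C_2\ge5$,
\begin{equation}\label{q:fN}
   |f|_w\le\tfrac12C_2N^{s+4}(R+k^{s+m}).
\end{equation}
For each $\vartheta=2\pi j/N$ with $0\le j<N/2$, Theorem~\ref{t:wave}(i) gives an unstable eigenfunction $\phi_j\in X_\vartheta$, and $\phi_j(Nx,Ny)$ is periodic on $\Tor^2$.
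Reflection in $y$ commutes with the linearised operator and sends $\vartheta$ to $-\vartheta$.
So the odd parts of these functions are again eigenfunctions; they are non-zero and linearly independent.
By (C), $\dim\Attr\ge N/2$.

It remains to choose the parameters.
With $c_2>0$ small, take
\[
   N=\bigl\lfloor c_2(G\kappa^{-s-m})^\gamma\bigr\rfloor,\qquad
   k=\Bigl\lfloor\Bigl(\frac G{C_2N^{s+4}}\Bigr)^{1/(s+m)}\Bigr\rfloor,\qquad
   R=\frac\beta{N^3b}.
\]
The hypothesis ensures $N\ge1$.
Since $1/\gamma=s+4+(s+1)(s+m)/2$, we have $k\ge C_3\kappa N^{(s+1)/2}$, where $C_3\to\infty$ as $c_2\to0$.
As $3k^2\le b\le5k^2$, it follows that
\[
   k^m\le\frac G{5N^3k^2}\le R\le\frac G{C_2N^{s+4}}\le(k+1)^{s+m}\le\ex^{c_1k}.
\]
Thus Theorem~\ref{t:wave} applies, and $|f|_w\le G$ by \eqref{q:fN}.
This proves \eqref{q:lower}, and with it the lower bound in \eqref{q:sob}.

(ii) Take $k=\lfloor M^{-1}(\log G/2a)^{1/\rho}\rfloor$ and $R=\beta/b$.
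For $G\le\beta\le cG(\log G)^{2/\rho}$ and $G$ large, we have $k^m\le R\le G$ and
\[
   |f_A|_w\le CR+Ck^mw(Mk)\le CR+Ck^{m+s}G^{1/2}\le G/2.
\]
Also $G\le\ex^{c_1k}$ for large $G$, provided that $\rho<1$ or $a\le a_0:=c_1/(3M)$.
Theorem~\ref{t:wave}(ii) gives an $A$ and a real $\phi\ne0$ with $\Lw_{\psi_A}\phi=0$.
We now use a classical device for quadratic equations: both $\psi_A+t\theta$ and $\psi_A-t\theta$ are steady for the force $f_A+t^2J(\theta,\Delta\theta)$.

Since $\psi_A$ is a trigonometric polynomial, the equation $\Lw_{\psi_A}\phi=0$ implies
\[
   |\phi_n|\le\frac{C'}{|n|}\max_{|n'-n|\le C'}|\phi_{n'}|
\]
for some $C'$ depending on $\psi_A$ and $\beta$.
So $\phi_n$ decays faster than any exponential, and $|J(\theta,\Delta\theta)|_w<\infty$.
For small $t\ne0$, the new force has norm at most $G$.
\qed

\subsection{A fixed force}

The forces in Theorem~\ref{t:main} depend on $G$ and $\beta$.
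Now fix a smooth $f$ and consider the forces $Gf$.
By Theorem~\ref{t:upper}, $\Attr$ is a point when $\beta\ge C(f,\eps)G^{1+\eps}$, for every $\eps>0$.
The factor $G^\eps$ cannot be replaced by any given function of slower growth.

\begin{theorem}\label{t:fixed}
Let $\varphi(G)\to\infty$ and $\varphi(G)=G^{o(1)}$ as $G\to\infty$.
There are a smooth force $f$, and sequences $G_n\to\infty$ and $\beta_n\ge G_n\varphi(G_n)$, such that the attractor for $\beta_n$ and the force $G_nf$ has dimension at least $n$.
\end{theorem}

The proof places small copies of the unstable flow in a region where $f$ vanishes.
Each copy is surrounded by fluid at rest, through which stationary waves cannot propagate.
The passage from approximate to true eigenfunctions follows the idea of \cite{tz}.

\pf
Let $\Fs_0$ be the space of smooth odd forces $f=U'''+\tilde f$ such that $U(y)$ is even with zero mean, $\tilde f$ has zero mean in $x$, and both $U$ and $\tilde f$ vanish near $y=0$.
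Let $\Fs$ be its closure in $C^\infty$.
Let $\mathcal O_n$ be the set of $f\in\Fs$ with the following property: for some $G\ge n$ and $\beta\ge G\varphi(G)$, the force $Gf$ has a steady state whose linearisation is invertible and has at least $n$ eigenvalues with positive real part.
This set is open, by the implicit function theorem and the continuity of eigenvalues.
By Baire's theorem and (C), it suffices to approximate a given $f\in\Fs_0$, in a given $C^r$ norm, by elements of $\mathcal O_n$.

\emph{Step 1: the steady state.}
Let $U$ and $\tilde f$ vanish for $|y|\le y_0$.
Put $N_j=2^jN_0$ for $1\le j\le n$, with the integer $N_0$ so large that $n$ disjoint intervals $|y-y_j|\le\pi/N_j$ fit in $(y_0/2,y_0)$.
Let $q$ be a large integer, let $k\to\infty$, and set
\[
   \beta=k^q,\qquad G=k^{q-1},\qquad R_j=\beta/(N_j^3b).
\]
Then $\beta\ge G\varphi(G)$ for large $k$, and Theorem~\ref{t:wave} applies with $R=R_j$.
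From here on, constant factors may depend on $f$, $n$, $r$ and $q$, but the exponents in $k^C$ are absolute.

We define an odd stream function $\psi$ as the sum of the following pieces, which have disjoint supports:
\begin{itemize}
\item the function $-G\int_0^yU+k^{-1}\dy_x^{-1}\tilde f$;
\item on each strip $|y-y_j|\le\pi/N_j$, the flow $\psi_{A_*}(N_jx,N_j(y-y_j))$ of case (S) with $R=R_j$, together with its odd reflection;
\item a zonal correction $\Psi_1$, supported in $|y|<y_0/2$.
\end{itemize}
Let $F$ be the force for which $\psi$ is steady.
With a bar denoting the mean in $x$, we have $\bar F=(-\bar\psi'+U_2)'''$, where $U_2$ has zero mean and $U_2'=\overline{\psi_x\psi_y}$.
Only the first piece contributes to $\overline{\psi_x\psi_y}$.
Thus $U_2$ is even, of size $O(k^{-2})$, and constant for $|y|\le y_0$.
We choose $\Psi_1'=U_2(0)\varrho$, where $\varrho$ is a fixed even function of zero mean, supported in $|y|<y_0/2$ and equal to $1$ near $0$.
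Then $F\in\Fs_0$.
By Theorem~\ref{t:wave}(iii),
\[
   |F-Gf|_{C^r}\le C(k^{q-2}+k^{m+r}).
\]
So $F/G\to f$ in $C^r$ if $q\ge m+r+2$.

\emph{Step 2: approximate eigenfunctions.}
Let $\phi\in X_0$ be a unit eigenfunction from Theorem~\ref{t:wave}(i) with $R=R_j$, and let $\lambda$ be its eigenvalue.
Lemma~\ref{l:rk} and \eqref{q:P} give $|\theta|_{H^3}\le k^C$.
For $2<y<2\pi-2$ the flow is at rest, so
\[
   \mathcal D\theta:=\lambda\Delta\theta-\Delta^2\theta+\beta N_j^{-3}\theta_x=0.
\]
Let $l\ne0$ be an integer, $\xi$ be real, and $|\xi'|\le c\beta^{1/4}$.
At the wavevector $(l,\xi+\im\xi')$, the symbol of $\mathcal D$ has modulus at least $c\,((l^2+\xi^2)^2+\beta)$.
Hence, on functions on $\Tor\times\mathbb R$ with zero mean in $x$, the operator $\mathcal D^{-1}$ is bounded from $H^{-1}$ to $H^3$ with either of the weights $\exp(\pm c\beta^{1/4}y)$.

Multiply $\theta$ by a cut-off supported in $(2,2\pi-2)$ and equal to $1$ on $[\frac94,2\pi-\frac94]$.
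The commutator with $\mathcal D$ consists of two terms, one at each end.
Applying the weighted bound to each, we find that $\theta$ is $O(\exp(-c\beta^{1/4}))$ in $H^3$ on $\frac52\le|y|\le\pi$.
We cut $\theta$ off in this region, rescale it to the $j$th strip and reflect it.
With $\lambda_j=N_j^2\lambda$, this gives an odd $\phi_j$ on $\Tor^2$ such that
\begin{equation}\label{q:quasi}
   |\phi_j|=1,\qquad|(\lambda_j-\Lw_\psi)\phi_j|_{H^{-1}}\le\exp(-ck^{q/4}).
\end{equation}
Since $|\lambda_j-2N_j^2|\le N_j^2$, the discs $B_j$ of radius $\frac12$ about the $\lambda_j$ are disjoint and lie in the right half-plane.

\emph{Step 3: eigenvalues.}
Write $\psi=\Psi+\psi_1$, where $\Psi=\bar\psi-\Psi_1$.
Lemma~\ref{l:rk} applies to $\Psi$, and $|\psi_1|_{C^3}\le k^C$.
For $\re\lambda\ge0$,
\[
   \lambda-\Lw_\psi=(\lambda-\Lw_\Psi)(1-T(\lambda)),\qquad T(\lambda)=(\lambda-\Lw_\Psi)^{-1}\Pw_{\psi_1}.
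\]
By \eqref{q:P} and \eqref{q:res}, the $i$th singular value of $T(\lambda)$ on $L^2$ is at most
\[
   k^C\min\{i^{-1/2},(\re\lambda)^{-1/2}\}.
\]
So its Schatten norm satisfies $\|T\|_3\le k^C$, and $\|T(\Lambda)\|_3$ is small for a suitable $\Lambda=k^C$.

The regularised determinant $W=\det_3(1-T)$ is holomorphic for $\re\lambda>0$ and vanishes exactly at the eigenvalues of $\Lw_\psi$.
It tends to $1$ as $\|T\|_3\to0$, and it obeys Carleman's inequalities \cite[\S XI.9]{ds},
\[
   |W|+|W|\,\|(1-T)^{-1}\|\le\exp\bigl(C(1+\|T\|_3^3)\bigr)\le\exp(k^C).
\]
Thus $\Phi=k^C-\log|W|$ is non-negative and superharmonic, and $\Phi(\Lambda)\le2k^C$.

Suppose that $B_j$ contains no eigenvalue.
Then $\Phi$ is harmonic in $B_j$.
As $B_j$ lies in the disc $|\lambda-\Lambda|<\Lambda$, the mean value property gives
\[
   \Phi(\lambda_j)=\frac4\pi\int_{B_j}\Phi\le\frac4\pi\int_{|\lambda-\Lambda|<\Lambda}\Phi\le4\Lambda^2\Phi(\Lambda).
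\]
It follows that $(\lambda_j-\Lw_\psi)^{-1}$ has norm at most $\exp(k^C)$ from $H^{-1}$ to $L^2$.
For $q>4C$ this contradicts \eqref{q:quasi}.
Hence $\Lw_\psi$ has $n$ distinct eigenvalues with positive real part.

Finally, multiply the non-zonal part of $\psi$ by $t$, and $\Psi_1$ by $t^2$.
The force remains in $\Fs_0$.
The determinant $W(0)$ is an entire function of $t$ and equals $1$ at $t=0$.
So the linearisation is invertible for some real $t$ arbitrarily close to $1$.
The $n$ unstable eigenvalues persist, and the corresponding $F/G$ lies in $\mathcal O_n$.
\qed


\appendix

\section{Two Stationary Waves}

\noindent{\sc Proof of Lemma~\ref{l:ode}.}
On $[0,1]$ we have
\[
   u_\tau'=\sin y\,\bigl(4(\tau-1)\cos y-\tau\bigr)\ge cy,\qquad u_\tau(0)=1,\qquad u_\tau(\tfrac12)>7.
\]
Let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $-\dy_y^2-V$ on $(0,1)$.
They depend continuously on $(\tau,b)$.
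The first is strictly decreasing in $b$.
Since $V\le b+C$, a test function supported in $(0,b^{-1/4})$ shows that $\mu_1=-b+O(b^{1/2})$ for large $b$.
So $\mu_1=-4k^2$ determines a continuous function $b(\tau)=4k^2+O(k)$.

For this $b$, Weyl's law gives the number of eigenvalues below $-k^2$ as
\[
   \frac k\pi\int_0^1\bigl(4/u_\tau-1\bigr)_+^{1/2}\dd y+o(k).
\]
The integral is strictly decreasing in $\tau$, because $\dy_\tau u_\tau=\cos y-\cos2y>0$ on $(0,1]$.
For large $k$ the counts at $\tau=20$ and $\tau=21$ therefore differ, so $-k^2$ is an eigenvalue for some $\tau$ in between.
We take for $p$ and $h$ the odd extensions of the eigenfunctions for $-4k^2$ and $-k^2$.

(a) This follows from the properties of $u_\tau$ and from $V'=-bu_\tau'/u_\tau^2+O(y)$.

(b) The equations give the polynomial bounds.
On $[\frac12,1]$ both $k^2-V$ and $4k^2-V$ are at least $k^2/4$.
By the maximum principle, $|p|+|h|\le Ck\,\ex^{-k(y-1/2)/2}$ there.
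The bounds on derivatives follow from the equations and interpolation.

(c) Let $v''=(E-V)v$ on $(0,1)$, with $E\ge0$, $v(1)=0$ and $v(0)v'(0)=0$.
With norms taken on $(0,1)$, we have $|v'|^2\le5k^2|v|^2$.
Also
\[
   |v|^2=-2\int_0^1y\,vv'\dd y\le2\Bigl(\int_0^1yv^2\dd y\Bigr)^{1/2}|v'|,
\]
so $\int_0^1yv^2\ge|v|^2/(20k^2)$.
The function $v'^2+(V-E)v^2$ has derivative $V'v^2\le-ck^2yv^2$ and is non-negative at $y=1$.
Integrating,
\begin{equation}\label{q:obs}
   v'(0)^2+5k^2v(0)^2\ge c\,|v|^2.
\end{equation}
Thus $p'(0)\ge c$ and $|h'(0)|\ge c$.
Since $|p''|\le Ck^2|p|$ and $|h''|\le Ck^2|h|$ pointwise, (c) follows.

(d) The Dirichlet eigenvalues on $I$ are simple and their eigenfunctions alternate in parity.
The neighbours of the eigenvalue $0$ therefore have even eigenfunctions.
Let $v$ be one of these, normalised, with eigenvalue $\nu$ and $|\nu|\le1$.
By \eqref{q:obs}, $|v(0)|\ge c/k$.
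Integrating $(h'v-hv')'=\nu hv$ over $(0,1)$ gives $|\nu|\ge|h'(0)v(0)|\ge c/k$.

(e) The function $V$ is analytic and $O(k^2)$ in a fixed complex neighbourhood of $I$.
Gronwall's inequality along vertical segments gives
\[
   |p^{(6)}(y+\im t)|\le k^C\ex^{Ck|t|}\bigl(|p(y)|+|p'(y)|\bigr)
\]
for $|t|$ below a fixed constant.
Consider $\int(\chi p)^{(6)}\ex^{-\im ny}\dd y$.
By (b), the part with $|y|\ge\frac58$ is exponentially small.
In the remaining part, shift the contour to $\operatorname{Im}y=-t_0\operatorname{sign}n$.
If the constant $t_0>0$ is small, the vertical sides are exponentially small, again by (b).
The horizontal side is at most $k^C\ex^{(Ck-|n|)t_0}$.
Hence, for a large constant $C'$ and $|n|\ge C'k$, the $n$th Fourier coefficient of $\chi p$ is at most $\ex^{-ck}n^{-6}$.
We take for $p_1$ the Fourier series of $\chi p$ truncated at $|n|=C'k$.
\qed


\end{document}
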